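\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ul}{\underline}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
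\newcommand{\id}{\mathrm{id}}
\newcommand{\cdR}{\mathsf{cdR}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\com}[3]{\overline{#1}_{#2,#3}}
\newcommand{\ot}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Tubes of fixed radius and rigid cohomology]
{Tubes of fixed radius, cyclic homology and rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complete discrete valuation ring with uniformizer $\pi$,
residue field $k$ and fraction field of characteristic $0$.
Corti\~nas, Cuntz, Meyer and Tamme obtain the rigid cohomology of a
finitely generated commutative $k$-algebra as a homotopy limit over
bornological completions, which correspond to tubes of radii tending
to $1$. We prove that no limit is needed. For each radius $\eta$ with
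$|\pi|\le\eta<1$, the de Rham cohomology of the one completion of
radius $\eta$ is rigid cohomology, and its periodic cyclic homology is
rigid cohomology made periodic. This range of radii is optimal. There
is no hypothesis on $k$ or on the singularities, and the result extends
to algebras that are not finitely generated. The de Rham statement
holds with coefficients in any overconvergent isocrystal.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complete discrete valuation ring with uniformizer $\pi$,
residue field $k$ and fraction field $K$ of characteristic $0$. Monsky
and Washnitzer \cite{MW} compute the cohomology of a smooth $k$-algebra
from a single $K$-algebra, obtained by weakly completing a smooth lift.
For a singular algebra $A$, Berthelot \cite{Berthelot} writes $A=R/J$
with $R$ smooth over $V$ and uses the open tube on which $|f|<1$ for
all $f\in J$. In general, this tube is not affinoid. It is the union of
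the closed tubes on which $|f|\le|\pi|^\alpha$ for all $f\in J$, as
$\alpha$ decreases to $0$. Thus the rigid cohomology of a singular
variety is a limit by construction.

Corti\~nas, Cuntz, Meyer and Tamme \cite{CCMT} describe the closed
tubes through bornological completions $\com RJ\alpha$ of $R\otimes K$
for $\alpha\in[0,1]$. These make sense for the polynomial algebra
$R=V[A]$ on the set $A$, and then their de Rham complexes
$\cdR^\alpha(A)$ and periodic cyclic complexes $\cc^\alpha(A)$ are
functors of $A$. The main result \cite[Theorem 6.5]{CCMT} concerns the
homotopy limits $\cdR^\rig(A)$ and $\cc^\rig(A)$ over $\alpha=1/m$. It
says that, for finitely generated $A$, they compute rigid cohomology
and its periodic version. A limit over tubes is also used in
\cite{CCMT2}, and it is part of the definition of analytic cyclic
homology in \cite{CMM,MM}.

Our first aim is to remove this limit. We show that \emph{every}
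transition map $\cdR^\alpha(A)\to\cdR^\beta(A)$ with
$0<\alpha\le\beta\le1$ is a quasi-isomorphism. It follows that
\begin{equation}\label{eq:intro}
\begin{aligned}
 H^j\bigl(\com RJ\alpha\otimes_R\Omega^*_{R/V}\bigr)
   &\cong H^j_\rig(R/J,K),\\
 \HP_j\bigl(\com RJ\alpha\bigr)
   &\cong\prod_{n\ge0}H^{2n+j}_\rig(R/J,K)\qquad(j=0,1)
\end{aligned}
\end{equation}
for any smooth or polynomial $V$-algebra $R$, any ideal $J$ containing
$\pi$, and any real $\alpha\in(0,1]$; see Theorem \ref{thm:main}. For
$\alpha=1$ this is the precise analogue of the theorem of Feigin and
Tsygan \cite{FT}, in which a single $J$-adic completion computes
infinitesimal cohomology. The interval $(0,1]$ cannot be enlarged.

Our second aim is to remove finite generation. For an arbitrary
commutative $k$-algebra $A$, we read $H^*_\rig(A,K)$ in
\eqref{eq:intro} as the inductive limit over the finitely generated
subalgebras of $A$. Homotopy limits do not usually commute with
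inductive limits. Here they do, because the same radii work for all
algebras. Hence the comparison theorem of \cite{CCMT} itself extends to
all commutative $k$-algebras. Our third aim is to allow coefficients.
Theorem \ref{thm:coefficients} treats any overconvergent isocrystal on
a closed subscheme of the special fibre of a smooth separated
$V$-scheme. We assume no Frobenius structure, and we use no finiteness
theorem for cohomology.

For smooth $A$, independence of the radius is classical: the tubes are
locally fibrations in polydiscs \cite{Berthelot}. For singular $A$,
Gro\ss e-Kl\"onne \cite{GK} proves in mixed characteristic that the
open tube and the closed tubes with rational $\alpha$ have
finite-dimensional de Rham cohomology. That the \'etale cohomology of a
tubular neighbourhood is constant for sufficiently small radii goes
back to Huber \cite{Huber}; see also Ito \cite{Ito}, and Binda, Kato
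and Vezzani \cite{BKV} for a motivic version for smooth families. The
threshold in such results depends on the equations. We do not know an
earlier result that identifies rigid cohomology with the cohomology of
a closed tube whose radius is independent of the variety.

In Section \ref{sec:tubes} we identify $\com RJ\alpha$ with the algebra
of germs of analytic functions on a compact subset of a Berkovich
space, which may have infinite dimension. In Section \ref{sec:dR} we
prove that the de Rham complexes of such sets are homotopy invariant
and satisfy descent for surjective coordinate projections. The
cosimplicial step in this proof is due to Bhatt and de Jong \cite{BdJ};
it is used for convergent cohomology in \cite{DAddezio}. Related
descent theorems are due to Tsuzuki \cite{Tsuzuki} for rigid
cohomology, to Ansch\"utz, Bosco, Le Bras, Rodr\'iguez Camargo and
Scholze \cite{ABLRS} for analytic de Rham stacks, and to Qin \cite{Qin}
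for arithmetic de Rham stacks.

Section \ref{sec:radius} contains the main argument. The points of a
closed tube give homomorphisms from $A$ to non-reduced quotients of
valuation rings. These need not lift along an alteration, so one cannot
simply resolve the singularities of $A$. We write $A=P/I$ with a
polynomial algebra $P$ over $k$ and alter $P$ instead. In
characteristic $p$, the points do lift once we replace each $P$-algebra
$B$ by its perfection before dividing by $I$. This reduces the problem
to the rings $W/IW$ for absolutely integrally closed valuation rings
$W$. By de Jong's theorem \cite{deJong}, these are approximated by
graded nilpotent thickenings of smooth algebras, and there the grading
provides a homotopy. The use of perfections is suggested by Vezzani's
description of rigid cohomology through tilting \cite{Vezzani} and by
the $\ell$-adic vanishing theorem in \cite[\S IV.5]{FS}. The reduction
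to valuation rings by ultraproducts is in the manner of Bhatt and
Mathew \cite{BM}.

We deduce the comparison theorems in Section \ref{sec:compare}. The
last section spells out the case $\alpha=1$ and shows that the range of
radii is sharp. We make no claim about the noncommutative tube algebras
of \cite{CMM,MM}.

\subsection{Notation}

Let $V,\pi,k,K$ be as above and put $\epsilon=|\pi|$. The field $k$ may
be imperfect, and it may have characteristic $0$. Algebras are
commutative and unital. We write $V[S]$ for the polynomial algebra on a
set $S$ and $\ul R=R\otimes_VK$. Unless we say otherwise, $\alpha$,
$\beta$ and $\gamma$ are real numbers in $(0,1]$.

A bounded $V$-submodule $M$ of a bornological $K$-algebra has spectral
radius $\varrho(M)\le r_0$ if, for each $r>r_0$, the set of all
products $c\,m_1\cdots m_n$ with $n\in\N$, $m_i\in M$, $c\in K$ and
$|c|r^n\le1$ is bounded. Let $J\subseteq R$ be an ideal containing
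$\pi$. Then $\com RJ\alpha$ is the completion of $\ul R$ for the
smallest $K$-vector space bornology in which
$\varrho(M)\le\epsilon^\alpha$ for all finitely generated
$V$-submodules $M\subseteq J$ \cite[Definition 3.1.7]{CCMT}. Its de
Rham complex is $\com RJ\alpha\otimes_R\Omega^*_{R/V}$. Its Hochschild
and periodic cyclic homology are formed with completed bornological
tensor products. For $\alpha\le\beta$, we denote by
$\sigma_{\alpha\beta}$ the canonical map $\com RJ\alpha\to\com RJ\beta$
and the chain maps that it induces.

\section{Overconvergent functions on tubes}\label{sec:tubes}

This section translates the completions $\com RJ\alpha$ into analytic
geometry in the sense of Berkovich \cite{Berkovich90,Berkovich93}.
Throughout, $R$ is either a smooth $V$-algebra or a polynomial algebra
$V[S]$ on an arbitrary set. A \emph{finite part} of $R$ is $R$ itself
in the first case, and a subalgebra $V[F]$ with finite $F\subseteq S$
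in the second. Each finite part comes with finitely many generators
$x_s$, which we choose once and for all in the smooth case.

\subsection{Laurent sets}

Let $R^\an$ be the space of multiplicative seminorms on $\ul R$ that
extend the absolute value of $K$. It is the projective limit of the
analytic spaces $R_0^\an$ for the finite parts $R_0$ of $R$. Let $\cO$
be the inductive limit of the inverse images of their structure
sheaves. The subset
\[
 \B_R=\{z\in R^\an: |f(z)|\le1\text{ for all }f\in R\}
\]
is compact and Hausdorff. We always restrict sheaves to a subset $T$ by
the topological inverse image. So $\cO(T)$ consists of germs of
functions along $T$.

We use the continuity of sheaf cohomology \cite[\S II.14]{Bredon}. Let
$T=\varprojlim T_i$ be a cofiltered limit of compact Hausdorff spaces,
let $\cF_i$ be a compatible system of sheaves on them, and let $\cF$ be
the inductive limit of their inverse images on $T$. Then
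\begin{equation}\label{eq:continuity}
 H^*(T,\cF)=\varinjlim H^*(T_i,\cF_i).
\end{equation}

\begin{definition}
A \emph{Laurent set} is a subset of the form
\[
 T=\{z\in\B_R: a_i\le|g_i(z)|\le b_i\text{ for all }i\}
\]
for an arbitrary family of elements $g_i\in\ul R$ and real numbers
$0\le a_i\le b_i$. A \emph{chart} of $T$ is a strictly affinoid domain
\[
 U=\{z\in R_0^\an: |x_s(z)|\le\rho\text{ for all }s,\
      a_i'\le|g_i(z)|\le b_i'\text{ for }i\in I_0\}.
\]
Here $I_0$ is a finite set of indices, $R_0$ is a finite part with
$g_i\in\ul{R_0}$ for $i\in I_0$, and the numbers
$\rho,a'_i,b'_i\in\epsilon^\Q\cup\{0\}$ satisfy $\rho>1$, $b_i'>b_i$,
and either $a_i'<a_i$ or $a_i'=0$.
\end{definition}

The charts form a cofiltered system of compact spaces with limit $T$,
and $T$ maps into the interior of each of them.

\begin{lemma}\label{lem:acyclic}
Let $T$ be a Laurent set. Then $\cO(T)=\varinjlim\cO(U)$, where $U$
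runs through its charts. Let $\cF$ be the $\cO$-module on $T$ obtained
by pulling back a vector bundle defined near the image of $T$ in some
$R_0^\an$. Then $H^i(T,\cF)=0$ for $i>0$, the $\cO(T)$-module $\cF(T)$
is finitely generated and projective, and
$\cF=\cF(T)\otimes_{\cO(T)}\cO$.
\end{lemma}

\begin{proof}
By compactness, the vector bundle is defined on all sufficiently small
charts. The corresponding statements for vector bundles on affinoids
are the theorems of Tate and Kiehl. Now apply \eqref{eq:continuity}.
\end{proof}

\subsection{Bornological completions as algebras of germs}

\begin{definition}
A \emph{presentation} of a $k$-algebra $A$ is a surjective $V$-algebra
homomorphism $R\to A$ with $R$ as above. It is \emph{free} if $R=V[S]$.
Let $J$ be its kernel. The \emph{open} and \emph{closed tubes} are
\begin{align*}
 \ot A_R&=\{z\in\B_R:|f(z)|<1\text{ for all }f\in J\},\\
 [A]_{R,\alpha}&=\{z\in\B_R:|f(z)|\le\epsilon^\alpha
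                    \text{ for all }f\in J\}.
\end{align*}
\end{definition}

The closed tubes are Laurent sets, and it is enough to impose their
inequalities for generators of $J$. We will also describe them by their
points. Let $L$ be a complete, algebraically closed valued field over
$K$, let $L^\circ$ be its valuation ring, and put
\[
 L^\circ_\alpha=L^\circ/\{c\in L:|c|\le\epsilon^\alpha\}.
\]
This is a local $k$-algebra because $0<\alpha\le1$. Each point of
$\B_R$ comes from a $V$-algebra homomorphism $R\to L^\circ$ for some
such $L$. It belongs to $[A]_{R,\alpha}$ if and only if this
homomorphism induces a homomorphism $A\to L^\circ_\alpha$.

The next result extends \cite[Lemma 6.6]{CCMT} to real $\alpha$ and to
infinitely many variables.

\begin{proposition}\label{pro:germs}
Let $R\to A$ be a presentation with kernel $J$. The identity map of
$\ul R$ extends to an isomorphism
$\com RJ\alpha\cong\cO([A]_{R,\alpha})$. It identifies
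$\sigma_{\alpha\beta}$ with restriction.
\end{proposition}

\begin{proof}
Let $T=[A]_{R,\alpha}$. The charts
$U=\{|x_s|\le\rho,\ |f_i|\le r\}$ with $f_1,\dots,f_n\in J\cap R_0$,
$\rho>1$ and $r>\epsilon^\alpha$ are cofinal. Here $\cO(U)$ is the
quotient of the Tate algebra $K\langle\rho^{-1}x,r^{-1}y\rangle$ by the
relations defining $R_0$ and the relations $y_i=f_i$. Call a subset of
$\cO(T)$ bounded if it is the image of a bounded subset of some
$\cO(U)$. Ideals in affinoid algebras are closed, so the image of
$\cO(U)$ in $\cO(T)$ is a Banach space for the quotient norm. Thus
$\cO(T)$ is a complete bornological algebra.

Let $M\subseteq J$ be a finitely generated submodule and let
$r>\epsilon^\alpha$. On some chart $U$, all elements of $M$ have
supremum norm at most $r$. Since $U$ is reduced, this norm defines the
topology of $\cO(U)$. Hence $\varrho(M)\le\epsilon^\alpha$ in $\cO(T)$.
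The universal property \cite[Proposition 3.1.16]{CCMT} gives a bounded
homomorphism $\com RJ\alpha\to\cO(T)$.

Conversely, let $U$ be a chart as above. In $\com RJ\alpha$ we have
$\varrho(Vf_i)\le\epsilon^\alpha<r$. Since $\pi x_s^N\in J$, we also
have $\epsilon\,\varrho(Vx_s)^N\le\epsilon^\alpha$ for all $N\ge1$ by
\cite[Lemma 3.1.2]{CCMT}. So $\varrho(Vx_s)\le1<\rho$. Therefore the
elements $c\,x^af^b$ with multi-indices $a,b$ and
$|c|\rho^{|a|}r^{|b|}\le1$ form a bounded set. We obtain a bounded
homomorphism from the Tate algebra to $\com RJ\alpha$, which factors
through $\cO(U)$. As $\ul{R_0}$ has dense image in $\cO(U)$, these maps
are compatible and define an inverse. The last assertion also follows
by density.
\end{proof}

\section{De Rham complexes for algebras over the residue field}
\label{sec:dR}

We are going to define the complexes $\cdR^\alpha$ with coefficients
and establish their formal properties at a fixed radius.

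\subsection{Coefficients}

Let $X$ be a $k$-scheme of finite type and let $E$ be an overconvergent
isocrystal on $X/K$. We use Le Stum's description of such isocrystals
and their cohomology \cite{LeStum}. Let $Y$ be a smooth separated
$V$-scheme of finite type and let $X'\subseteq Y_k$ be a closed
subscheme with a $k$-morphism $X'_\red\to X$. Its tube
$\ot{X'}\subseteq Y_K^\an$ consists of the points in the generic fibre
of the formal completion of $Y$ that specialise to $X'$. Then:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} The isocrystal $E$ gives a germ $E_Y$ along $\ot{X'}$
 of a vector bundle with integrable connection on $Y_K^\an$. A morphism
 $u\colon Y_1\to Y_2$ that induces an $X$-morphism
 $X'_{1,\red}\to X'_{2,\red}$ gives a horizontal isomorphism
 $u^*E_{Y_2}\cong E_{Y_1}$, compatibly with composition.
\item\label{E2} The hypercohomology of $\ot{X'}$ with coefficients in
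 the de Rham complex of $E_Y$ is $H^*_\rig(X'_\red,E)$.
\end{enumerate}
We will also use that isocrystals can be pulled back along extensions
of $K$. A reader interested only in \eqref{eq:intro} may take
$X=\Spec k$ and $E_Y=\cO$ everywhere.

For the rest of this section and in Section \ref{sec:radius}, we fix an
affine $X$ and an isocrystal $E$ on it. An \emph{$X$-algebra} is a
$k$-algebra $A$ with a $k$-morphism $\Spec A_\red\to X$. It will be
important that only $A_\red$ is required to map to $X$. A
\emph{morphism} from a presentation $R\to A$ to a presentation
$R'\to A'$ is a $V$-algebra homomorphism $R\to R'$ that induces a
homomorphism of $X$-algebras $A\to A'$. It maps $[A']_{R',\alpha}$ to
$[A]_{R,\alpha}$.

Let $R\to A$ be a presentation of an $X$-algebra. The image in $A$ of a
sufficiently large finite part $R_0$ is again an $X$-algebra. Pulling
back from $R_0$, we obtain an $\cO$-module $E_R$ with integrable
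connection on $\ot A_R$. By \ref{E1}, it is independent of $R_0$ and
compatible with all morphisms of presentations.

\begin{definition}
For a compact subset $T\subseteq\ot A_R$, let
\[
 \Omega_R(T)=\Gamma\bigl(T,E_R\otimes_R\Omega^*_{R/V}\bigr)
\]
with the de Rham differential. For an $X$-algebra $A$, put
\[
 D^\alpha(A)=\Omega_{V[A]}\bigl([A]_{V[A],\alpha}\bigr).
\]
\end{definition}

Thus $D^\alpha$ is a functor from $X$-algebras to cochain complexes,
and restriction gives natural maps
$\sigma_{\alpha\beta}\colon D^\alpha\to D^\beta$ for $\alpha\le\beta$.
Sections over a compact Hausdorff space commute with direct sums, and
the modules $\Omega^j_{R/V}$ are projective. Hence
$\Omega_R(T)=E_R(T)\otimes_R\Omega^*_{R/V}$. For trivial $E$,
Proposition \ref{pro:germs} therefore identifies
$\Omega_R([A]_{R,\alpha})$ with the de Rham complex of $\com RJ\alpha$,
and $D^\alpha$ with $\cdR^\alpha$.

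\begin{lemma}\label{lem:limits}
Let $(R_i\to A_i)$ be a filtered inductive system of presentations with
limit $R\to A$. Assume either that $R_i$ is constant, or that
$R_i=V[S_i]$ and the transition maps come from maps of sets. Let
$T_i\subseteq\ot{A_i}_{R_i}$ be a projective system of compact subsets.
Then $\Omega_R(\varprojlim T_i)=\varinjlim\Omega_{R_i}(T_i)$.
\end{lemma}

\begin{proof}
Germs of forms and equations between them involve only finitely many
variables. So the sheaf $E_R\otimes_R\Omega^j_{R/V}$ is the inductive
limit of the inverse images of the corresponding sheaves for $R_i$.
Apply \eqref{eq:continuity}.
\end{proof}

\subsection{Homotopy invariance}

For $T\subseteq\B_R$, let $T[\tau]$ be its inverse image in
$\B_{R[\tau]}$. Thus
$[A]_{R,\alpha}[\tau]=[A[\tau]]_{R[\tau],\alpha}$.

\begin{lemma}\label{lem:homotopy}
Let $R\to A$ and $R'\to A'$ be presentations of $X$-algebras, and let
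$T\subseteq\ot A_R$ and $T'\subseteq\ot{A'}_{R'}$ be compact. Let $H$
be a morphism from $R\to A$ to $R'[\tau]\to A'[\tau]$ that maps
$T'[\tau]$ into $T$. Then its evaluations $H_0,H_1$ at $\tau=0,1$
induce chain homotopic maps $\Omega_R(T)\to\Omega_{R'}(T')$.
\end{lemma}

\begin{proof}
By \ref{E1}, the module with connection $E_{R'[\tau]}$ is pulled back
from $E_{R'}$. Locally on $T'$, an element of
$\Omega_{R'[\tau]}(T'[\tau])$ is a series
$\sum_n(\tau^n\omega_n+\tau^n d\tau\wedge\eta_n)$. Here $\omega_n$ and
$\eta_n$ are forms on a common affinoid neighbourhood in a finite part
of $R'$, and the series converges for $|\tau|\le\rho$ with some
$\rho>1$. Since $|n+1|^{-1}$ grows at most polynomially,
$\sum_n\eta_n/(n+1)$ converges. These local expressions glue to a chain
homotopy between the two evaluation maps. Compose it with the chain map
induced by $H$.
\end{proof}

\begin{lemma}\label{lem:retraction}
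Let $V[S]\to R\to A$ be surjections with $S$ finite, $R$ smooth over
$V$ and $A$ an $X$-algebra. Let $\fa=\ker(V[S]\to R)$ and let
$Z\subseteq[A]_{V[S],\alpha}$ be the zero set of $\fa$. Then both
restriction maps
\[
 \Omega_{V[S]}\bigl([A]_{V[S],\alpha}\bigr)\to\Omega_{V[S]}(Z)
 \to\Omega_R\bigl([A]_{R,\alpha}\bigr)
\]
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
For $N\ge1$, let $Z_N\subseteq[A]_{V[S],\alpha}$ be defined by
$|g|\le\epsilon^{N\alpha}$ for all $g\in\fa$. Then $Z_1$ is the whole
tube and $\bigcap Z_N=Z$. Since $R$ is smooth, the surjection
$V[S]/\fa^N\to R$ has a section. Lifting it gives an endomorphism
$\psi$ of $V[S]$ with $\psi\equiv\id\bmod\fa$ and
$\psi(\fa)\subseteq\fa^N$. So $\psi$ maps $Z_1$ into $Z_N$. Define
$H\colon V[S]\to V[S][\tau]$ by $H(x_s)=x_s+\tau(\psi(x_s)-x_s)$. Then
$H(f)\equiv f\bmod\fa[\tau]$ for all $f$. Hence $H$ is a morphism of
presentations, and it maps $Z_M[\tau]$ into $Z_M$ for every $M$. By
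Lemma \ref{lem:homotopy} for $M=1$ and $M=N$, the map $\psi$ induces a
homotopy inverse of $\Omega_{V[S]}(Z_1)\to\Omega_{V[S]}(Z_N)$. Lemma
\ref{lem:limits} now gives the assertion for the first map.

Let $Y=\Spec R\subseteq\A^S_V$. Since $Y$ is affine, its tangent bundle
has a complement $\Spec Q$ in the trivial bundle $Y\times\A^S_V$. The
zero section gives a presentation $Q\to R\to A$ and embeds
$Z=[A]_{R,\alpha}$ in $Q^\an$. The map $\Spec Q\to\A^S_V$,
$(y,v)\mapsto y+v$, is \'etale along the zero section and restricts
there to the given closed embedding. An \'etale map of analytic spaces
is a local isomorphism at a point if it induces an isomorphism of
completed residue fields there \cite[Theorem 3.4.1]{Berkovich93}. This
applies at each point of $Z$, so $\Omega_{V[S]}(Z)\cong\Omega_Q(Z)$.
Multiplication of the fibres by $\tau$ is a morphism of presentations
$Q\to Q[\tau]$ that maps $Z[\tau]$ to $Z$. By Lemma \ref{lem:homotopy},
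the bundle projection induces a homotopy inverse of
$\Omega_Q(Z)\to\Omega_R(Z)$.
\end{proof}

\begin{proposition}\label{pro:presentation}
Let $R\to A$ be a presentation of an $X$-algebra. Any morphism
$V[A]\to R$ over $\id_A$ induces a quasi-isomorphism
$D^\alpha(A)\to\Omega_R([A]_{R,\alpha})$. On cohomology, this map is
independent of the choice and natural for morphisms of presentations.
\end{proposition}

\begin{proof}
Given a free presentation of $A$ and any presentation of $A'$, each
homomorphism $A\to A'$ lifts to a morphism between them. Two lifts
$\varphi_0,\varphi_1$ are joined by the morphism
$x_s\mapsto(1-\tau)\varphi_0(x_s)+\tau\varphi_1(x_s)$. So they induce
homotopic chain maps by Lemma \ref{lem:homotopy}. This proves
independence and naturality. It also shows that all free presentations
of $A$ give homotopy equivalent complexes. For smooth $R$, choose a
surjection $V[S]\to R$ with finite $S$ and apply Lemma
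\ref{lem:retraction}.
\end{proof}

\begin{corollary}\label{cor:properties}
The functors $D^\alpha$ have the following properties.
\begin{enumerate}
\item\label{it:limits} They commute with filtered inductive limits, and
 with finite products up to quasi-isomorphism.
\item\label{it:graded} Let $G=\bigoplus_{i\ge0}G_i$ be an $X$-algebra
 with a $k$-algebra grading such that all elements of positive degree
 are nilpotent. Then the projection induces a quasi-isomorphism
 $D^\alpha(G)\to D^\alpha(G_0)$.
\item\label{it:smooth} If $A$ is smooth over $k$, then
 $\sigma_{\alpha\beta}\colon D^\alpha(A)\to D^\beta(A)$ is a
 quasi-isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The statement about inductive limits follows from Lemma
\ref{lem:limits}. The tube of the zero ring is empty. A presentation
$R\to A_1\times A_2$ also presents $A_1$ and $A_2$. Since the rings
$L^\circ_\alpha$ are local, its tube is the disjoint union of
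$[A_1]_{R,\alpha}$ and $[A_2]_{R,\alpha}$. Apply Proposition
\ref{pro:presentation}.

(2) We have $G_\red=(G_0)_\red$. So the inclusion $G_0\to G$, the
projection $G\to G_0$, and the map $G\to G[\tau]$ that multiplies $G_i$
by $\tau^i$ are homomorphisms of $X$-algebras. Lift the last one to
$V[G]\to V[G][\tau]$. Lemma \ref{lem:homotopy} and Proposition
\ref{pro:presentation} show that $G\to G_0\to G$ induces the identity
on cohomology. The other composite is the identity of $G_0$.

(3) There is a smooth $V$-algebra $R$ with $R/\pi R=A$ \cite{Elkik}.
For this presentation, $[A]_{R,\alpha}=\B_R=[A]_{R,\beta}$. Apply
Proposition \ref{pro:presentation}.
\end{proof}

\subsection{Descent}

For a homomorphism $A\to A'$, let $A'_m$ be the tensor product over $A$
of $m+1$ copies of $A'$. These form a cosimplicial algebra
$A'_\bullet$. We write $\Tot$ for the total complex of the first
quadrant double complex associated to a cosimplicial cochain complex,
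and $[m]=\{0,\dots,m\}$.

Let $A\to A'$ be a homomorphism of $X$-algebras, and let
$R=V[S]\to A$ and $R'=V[S\sqcup S']\to A'$ be compatible free
presentations. Then $R'_m=V[S\sqcup(S'\times[m])]$ presents $A'_m$.
Given a Laurent set $T'\subseteq\ot{A'}_{R'}$, let
$T'_m\subseteq\B_{R'_m}$ be the Laurent set of all points whose $m+1$
projections belong to $T'$.

\begin{proposition}\label{pro:descent}
Assume that the image of $T'$ in $\B_R$ is a Laurent set $T$. Then
$\Omega_R(T)\to\Tot\Omega_{R'_\bullet}(T'_\bullet)$ is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
We first show that the complex
\begin{equation}\label{eq:amitsur}
 0\to\cO(T)\xrightarrow{\delta}\cO(T'_0)\xrightarrow{\delta}
 \cO(T'_1)\xrightarrow{\delta}\cdots
\end{equation}
is exact. Let $q_m\colon T'_m\to T$ be the projections. A point $t$ is
the Laurent set defined by $|g|=|g(t)|$ for all $g\in\ul R$. So the
fibres of $q_m$ are Laurent sets. For maps of compact Hausdorff spaces,
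the stalks of the higher direct images are the cohomology groups of the
fibres. Hence Lemma \ref{lem:acyclic} gives $R^iq_{m*}\cO=0$ and
$H^i(T,q_{m*}\cO)=H^i(T'_m,\cO)=0$ for $i>0$. Thus \eqref{eq:amitsur}
is the complex of global sections of a bounded below complex of acyclic
sheaves on $T$. It suffices to check exactness on stalks. The stalk at
$t$ is the complex \eqref{eq:amitsur} for $q_0^{-1}(t)\to\{t\}$. So we
may assume $T=\{t\}$.

Put $T'_{-1}=T$ and let $c\in\cO(T'_m)$ be a cocycle, $m\ge-1$.
Consider a chart $U\subseteq V[F\sqcup F']^\an$ of $T'$, where
$F\subseteq S$ and $F'\subseteq S'$ are finite. Let $U_m$ be its
$(m+1)$-fold fibre power over $U_{-1}=V[F]^\an$, and let $t_F$ be the
image of $t$ in $V[F]^\an$. For $m\ge0$, the sets $U_m$ are cofinal
among the charts of $T'_m$. So we may choose $U$ such that, over a
neighbourhood of $t_F$, the function $c$ is defined on $U_m$ and
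$\delta c=0$ holds on $U_{m+1}$.

Let $\cH$ be the completed residue field of $t_F$. Since $T'$ is
nonempty, the interior $U^\circ$ of $U$ meets the fibre over $t_F$ in a
nonempty open subset of the affine space over $\cH$. Such a subset
contains a point whose residue field is finite over $\cH$
\cite[\S2.1]{Berkovich90}. Choose a primitive element of this field
extension. We get a monic polynomial $Q\in\cH[u]$ of degree $e\ge1$ and
a tuple $\xi\in\cH[u]^{F'}$ such that $\xi(\theta)$ lies in $U^\circ$
for every root $\theta$ of $Q$. By continuity of roots, this property
persists under small changes of the coefficients of $Q$ and $\xi$. The
local ring at $t_F$ has dense image in $\cH$. So we may take these
coefficients to be analytic functions on an affinoid neighbourhood $O$
of $t_F$. The subspace $O'=\{Q=0\}\subseteq O\times\A^1$ is finite and
free of degree $e$ over $O$, and $\xi$ maps its fibre over $t_F$ into
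$U^\circ$. Finite maps are closed. After shrinking $O$, we thus have a
map $\xi\colon O'\to U$ over $V[F]^\an$, and $c$ is a cocycle over all
of $O$.

Write $y_i$ for the $i$th tuple of fibre coordinates. If $m\ge0$,
define a function on the part of $U_{m-1}$ over $O$ by
\[
 h(y_0,\dots,y_{m-1})=\frac1e\Tr_{O'/O}\,c(\xi,y_0,\dots,y_{m-1}).
\]
The equation $(\delta c)(\xi,y_0,\dots,y_m)=0$ reads
\[
 c(y_0,\dots,y_m)=\sum_{i=0}^m(-1)^i
     c(\xi,y_0,\dots,\widehat{y_i},\dots,y_m).
\]
Taking traces gives $c=\delta h$ if $m\ge0$, and $c=0$ if $m=-1$. This
proves that \eqref{eq:amitsur} is exact.

We return to general $T$ and follow \cite{BdJ}. Let $M$ and $N_m$ be
the $K$-vector spaces with bases $S$ and $S'\times[m]$. By Lemma
\ref{lem:acyclic} and \ref{E1}, the cosimplicial vector space of forms
of degree $j$ is
\[
 \bigoplus_{a+b=j}E_R(T)\otimes_{\cO(T)}\cO(T'_\bullet)
     \otimes_K\Lambda^aM\otimes_K\Lambda^bN_\bullet .
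\]
The summand with $b=0$ is a resolution of the degree $j$ part of
$\Omega_R(T)$, because \eqref{eq:amitsur} is exact and $E_R(T)$ is
projective. The normalised complex of $N_\bullet$ is concentrated in
degrees $0$ and $1$, and its differential $(s,0)\mapsto(s,1)-(s,0)$ is
an isomorphism. By the Eilenberg--Zilber and K\"unneth theorems, the
tensor product of $N_\bullet$ with any cosimplicial vector space is
therefore acyclic. Since $K$ has characteristic $0$,
$\Lambda^bN_\bullet$ is a direct summand of $N_\bullet^{\otimes b}$.
So the summands with $b>0$ are acyclic. Thus the augmented double
complex is exact for each fixed $j$, which proves the assertion.
\end{proof}

\begin{definition}
A homomorphism of $k$-algebras $A\to A'$ is an \emph{$\alpha$-cover} if
every $k$-algebra homomorphism $A\to L^\circ_\alpha$ extends to $A'$,
for every complete, algebraically closed $L$ over $K$.
\end{definition}

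\begin{corollary}\label{cor:descent}
If $A\to A'$ is an $\alpha$-cover of $X$-algebras, then
$D^\alpha(A)\to\Tot D^\alpha(A'_\bullet)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Take $S=A$, $S'=A'$ and $T'=[A']_{R',\alpha}$. A point of
$[A]_{R,\alpha}$ gives a map $A\to L_\alpha^\circ$. Extend it to $A'$
and lift the images of the elements of $S'$ to $L^\circ$. This gives a
point of $T'$ above it. So $T'$ has image $[A]_{R,\alpha}$. The
description of tubes by their points also shows
$T'_m=[A'_m]_{R'_m,\alpha}$. The maps of sets
$S\sqcup(S'\times[m])\to A'_m$ define a cosimplicial morphism of
presentations $R'_\bullet\to V[A'_\bullet]$. Now combine Propositions
\ref{pro:descent} and \ref{pro:presentation}.
\end{proof}

\section{Independence of the radius}\label{sec:radius}

\begin{theorem}\label{thm:radius}
For every $X$-algebra $A$ and all $0<\alpha\le\beta\le1$, the map
$\sigma_{\alpha\beta}\colon D^\alpha(A)\to D^\beta(A)$ is a
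quasi-isomorphism.
\end{theorem}

The proof occupies this section. Fix $\alpha$ and $\beta$. Let
$\Phi(A)$ be the mapping cone of $\sigma_{\alpha\beta}$, shifted so as
to begin in degree $0$. We must show that it is acyclic. By Corollary
\ref{cor:properties}\ref{it:limits}, we may assume that $A$ is finitely
generated.

\begin{lemma}\label{lem:perfect}
It is enough to prove Theorem \textup{\ref{thm:radius}} when $k$ is
perfect.
\end{lemma}

\begin{proof}
Let $k'$ be the perfect closure of $k$. There is an extension $V\to V'$
of complete discrete valuation rings with the same uniformizer and with
residue field $k'$ \cite[Theorem 29.1]{Matsumura}. Let $K'$ be its
fraction field. Since $K$ is discretely valued, the Hahn--Banach
theorem gives a bounded $K$-linear map $\lambda\colon K'\to K$ with
$\lambda(1)=1$.

Choose a presentation $V[S]\to A$ with finite $S$. Extend scalars in it
and in $X$ and $E$. The tubes for $V'[S]\to A\otimes_kk'$ are defined
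by the same inequalities as before, so the base changes $U_{K'}$ of the
old charts are cofinal among the new ones. The de Rham complex on
$U_{K'}$ is the completed tensor product of the one on $U$ with $K'$.
The maps $\id\otimes\lambda$ commute with differentials and
restrictions. By Proposition \ref{pro:presentation}, they make the
cohomology of $\Phi(A)$ a direct summand of the cohomology of the
corresponding complex for $A\otimes_kk'$ over $V'$.
\end{proof}

From now on $k$ is perfect and $A=P/I$ with $P=k[x_1,\dots,x_n]$. For
every $P$-algebra $B$, the quotient $B/IB$ is an $A$-algebra and hence
an $X$-algebra.

\subsection{Valuation rings}

We call a valuation ring \emph{aic} (absolutely integrally closed) if
its fraction field is algebraically closed. Its rank is arbitrary, and
it may be a field. The following consequence of de Jong's theorem is
well known.

\begin{lemma}\label{lem:uniformise}
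Let $W$ be an aic valuation ring containing $k$, let $B\subseteq W$ be
a finitely generated $k$-subalgebra, and let $f\in B$ be a non-unit of
$W$. Then $B\to W$ factors through a smooth $k$-algebra $B'$. If
$f\ne0$, we can arrange that $B'$ is smooth over a polynomial algebra
$k[z_1,\dots,z_m]$ with $m\ge1$, and that $f=uz_1^{a_1}\cdots z_m^{a_m}$
with a unit $u\in B'$ and all $a_i\ge1$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{deJong}, there is a proper, surjective,
generically finite morphism $Y\to\Spec B$ with $Y$ integral and
regular, such that the zero set of $f$ is a strict normal crossings
divisor in $Y$ if $f\ne0$. The function field of $Y$ embeds over $B$
into the fraction field of $W$. By properness, we get a morphism
$\Spec W\to Y$ over $B$. Let $y$ be the image of the closed point. This
morphism factors through every open neighbourhood of $y$. As $k$ is
perfect, $Y$ is smooth.

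If $f\neq0$, let $z_1,\dots,z_m$ be local equations for the components
of the divisor through $y$. We have $m\ge1$ because $f$ is not
invertible in $W$. The local ring at $y$ is factorial, so $f$ has the
asserted form there. The subscheme $z_1=\dots=z_m=0$ is smooth of
codimension $m$ at $y$. So the map $(z_1,\dots,z_m)$ to $\A^m_k$ is
smooth at $y$. Let $\Spec B'$ be a small affine neighbourhood of $y$.
\end{proof}

\begin{proposition}\label{pro:valuation}
If $W$ is an aic valuation ring and a $P$-algebra, then $\Phi(W/IW)$ is
acyclic.
\end{proposition}

\begin{proof}
The ideal $IW$ is finitely generated, so $IW=fW$ for some $f$. If $f$
is a unit, then $\Phi(W/IW)=0$. Assume that it is not. We have
$W/fW=\varinjlim B/fB$, where $B$ runs through the finitely generated
$P$-subalgebras of $W$ with $f\in B$ and $IB=fB$. As $\Phi$ commutes
with this limit, it suffices to factor each map $B/fB\to W/fW$ through
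an algebra $G$ for which $\Phi(G)$ is acyclic. Choose $B'$ as in Lemma
\ref{lem:uniformise}. If $f=0$, then $G=B'$ will do by Corollary
\ref{cor:properties}\ref{it:smooth}.

Let $f\ne0$. Since $W$ is a valuation ring, we may number the $z_i$ so
that each of them divides $z_1$ in $W$. Then $z_1^N\in fW$ for
$N=\sum a_i$. So our map factors through $G=B'/(f,z_1^N)$. The algebra
$G_0=B'/(z_1)$ is smooth over $k[z_2,\dots,z_m]$. Hence the surjection
$B'/(z_1^N)\to G_0$ has a section as a map of
$k[z_2,\dots,z_m]$-algebras. The resulting map
$G_0[z_1]/(z_1^N)\to B'/(z_1^N)$ is bijective on the graded pieces of
the $z_1$-adic filtration, because $z_1$ is not a zero divisor in $B'$.
So it is an isomorphism, and
\[
 G\cong G_0[z_1]\big/\bigl(z_1^N,\ z_1^{a_1}z_2^{a_2}\cdots z_m^{a_m}\bigr).
\]
This algebra is graded by the degree in $z_1$. Its elements of positive
degree are nilpotent, and its part of degree $0$ is the smooth algebra
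$G_0$ because $a_1\ge1$. Parts \ref{it:graded} and \ref{it:smooth} of
Corollary \ref{cor:properties} show that $\Phi(G)$ is acyclic.
\end{proof}

\subsection{From valuation rings to all algebras}

Call a ring homomorphism $B\to B'$ a \emph{cover} if every homomorphism
from $B$ to an aic valuation ring extends to $B'$. A cover need not
induce an $\alpha$-cover $B/IB\to B'/IB'$. We therefore modify the
functor $B\mapsto\Phi(B/IB)$.

\begin{proposition}\label{pro:Psi}
There is a functor $\Psi$ from $P$-algebras to cochain complexes in
nonnegative degrees with the following properties.
\begin{enumerate}
\item\label{psi1} It commutes with filtered inductive limits, and with
 finite products up to quasi-isomorphism.
\item\label{psi2} For every cover $B\to B'$, the map
 $\Psi(B)\to\Tot\Psi(B'_\bullet)$ is a quasi-isomorphism.
\item\label{psi3} If $B=P$ or if $B$ is an aic valuation ring, then
 $\Psi(B)$ is quasi-isomorphic to $\Phi(B/IB)$.
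\end{enumerate}
\end{proposition}

\begin{proof}[Proof if $k$ has characteristic $p>0$]
Let $B_\perf$ be the inductive limit of $B$ along Frobenius and put
\[
 \Psi(B)=\Phi(B_\perf/IB_\perf).
\]
Perfection commutes with filtered inductive limits, finite products and
tensor products. So \ref{psi1} follows from Corollary
\ref{cor:properties}. For \ref{psi2}, by Corollary \ref{cor:descent},
it suffices to show that $B_\perf/IB_\perf\to B'_\perf/IB'_\perf$ is a
$\gamma$-cover for each $\gamma\in(0,1]$.

The ring $L^\circ_\gamma$ is a quotient of $L^\circ/p$ by an ideal that
is killed by a power of Frobenius. So the two rings have the same
projective limit along Frobenius. This limit is the valuation ring $W$
of the tilt of $L$, and the tilt of an algebraically closed field is
algebraically closed \cite[Lemma 3.4 and Theorem 3.7]{Scholze}. Let
$\varphi\colon B_\perf\to L^\circ_\gamma$ be a $k$-algebra homomorphism
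that kills $I$. It lifts to $W$ by
$b\mapsto(\varphi(b^{1/p^i}))_{i\ge0}$. The restriction of the lift to
$B$ extends to $B'$, as $B\to B'$ is a cover. Since $W$ is perfect,
homomorphisms to $W$ extend uniquely to perfections. So the lift
extends to $B'_\perf$. The composite $B'_\perf\to W\to L^\circ_\gamma$
extends $\varphi$ and therefore kills $I$. This proves \ref{psi2}.

Aic valuation rings are perfect, so it remains to prove \ref{psi3} for
$B=P$. Here $P_\perf/IP_\perf$ is the inductive limit, over the powers
$q$ of $p$, of the algebras
\[
 A'=A[y_1,\dots,y_n]/(y_1^q-x_1,\dots,y_n^q-x_n).
\]
The map $A\to A'$ is a $\gamma$-cover because every element of
$L^\circ_\gamma$ has a $q$th root. Let $u_{ij}\in A'_m$ be the
difference between the copies of $y_i$ in the tensor factors $j$ and
$0$. Then
\[
 A'_m=A'[u_{ij}:1\le i\le n,\ 1\le j\le m]/(u_{ij}^q).
\]
Grade this algebra by the degree in the $u_{ij}$. The multiplication
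map $A'_m\to A'$ is the projection to degree $0$. By Corollary
\ref{cor:properties}\ref{it:graded}, the cosimplicial complex
$D^\gamma(A'_\bullet)$ is thus levelwise quasi-isomorphic to the
constant one with value $D^\gamma(A')$. Corollary \ref{cor:descent} now
says that $D^\gamma(A)\to D^\gamma(A')$ is a quasi-isomorphism. Take
$\gamma=\alpha,\beta$ and pass to the limit over $q$.
\end{proof}

\begin{proof}[Proof if $k$ has characteristic $0$]
Choose an isomorphism $V\cong k[[\pi]]$. Let $B$ be a $P$-algebra and
let $k[S]\to B$ be a surjection with kernel $\fa$. It gives a
presentation $V[S]\to B/IB$. Let $Z_\gamma(S,B)$ be the zero set of
$\fa$ in $[B/IB]_{V[S],\gamma}$. This is a Laurent set. Its points come
from the $k$-algebra homomorphisms $\varphi\colon B\to L^\circ$ with
$|\varphi(f)|\le\epsilon^\gamma$ for all $f\in I$. Put
\[
 \widetilde D^\gamma(B)=\Omega_{V[B]}\bigl(Z_\gamma(B,B)\bigr)
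\]
and let $\Psi(B)$ be the shifted cone of the restriction map
$\widetilde D^\alpha(B)\to\widetilde D^\beta(B)$.

Given a second $P$-algebra $B'=k[S']/\fa'$, every $P$-algebra
homomorphism $B\to B'$ lifts to $k[S]\to k[S']$. The linear homotopy
between two such lifts maps $\fa$ into $\fa'[\tau]$. So it maps
$Z_\gamma(S',B')[\tau]$ into $Z_\gamma(S,B)$. By Lemma
\ref{lem:homotopy}, the complex $\Omega_{V[S]}(Z_\gamma(S,B))$ is
therefore homotopy equivalent to $\widetilde D^\gamma(B)$ for every
$S$, naturally up to homotopy.

Lemma \ref{lem:limits} shows that $\widetilde D^\gamma$ commutes with
filtered inductive limits. The set $Z_\gamma(S,B_1\times B_2)$ is the
disjoint union of $Z_\gamma(S,B_1)$ and $Z_\gamma(S,B_2)$. This proves
\ref{psi1}. Let $B\to B'$ be a cover. Since $L^\circ$ is an aic
valuation ring, $T'=Z_\gamma(B\sqcup B',B')$ maps onto $Z_\gamma(B,B)$.
The description of points gives
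$T'_m=Z_\gamma(B\sqcup(B'\times[m]),B'_m)$. Now \ref{psi2} follows from
Proposition \ref{pro:descent}, using the cosimplicial map of sets
$B\sqcup(B'\times[m])\to B'_m$ as in Corollary \ref{cor:descent}.

Finally, consider the natural restriction map
\[
 \Omega_{V[B]}\bigl([B/IB]_{V[B],\gamma}\bigr)\to\widetilde D^\gamma(B).
\]
Its source is quasi-isomorphic to $D^\gamma(B/IB)$, compatibly with
changes of $\gamma$. If $B$ is smooth over $k$, the map is a
quasi-isomorphism. Indeed, we may replace the generating set $B$ by a
finite one on both sides, and then apply the first assertion of Lemma
\ref{lem:retraction} to $R=B\otimes_kV$. This covers $B=P$. The cone of
the map commutes with filtered inductive limits. If $B$ is an aic
valuation ring, the inclusion of each finitely generated $P$-subalgebra
factors through a smooth $k$-algebra by Lemma \ref{lem:uniformise}. So
the cone is acyclic for $B$ as well. This proves \ref{psi3}.
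\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:radius}}]
By Proposition \ref{pro:Psi}\ref{psi3}, it suffices to show that
$\Psi(P)$ is acyclic. We prove by induction on $j$ that $H^j\Psi(B)=0$
for all finitely generated $P$-algebras $B$. This is clear for $j<0$.
Assume it in all degrees below $j$. Let $B\to B'$ be a cover of
finitely generated $P$-algebras. The spectral sequence
\[
 E_1^{m,i}=H^i\Psi(B'_m)\Longrightarrow H^{m+i}\Psi(B)
\]
has $E_1^{m,i}=0$ for $i<j$. Hence $H^j\Psi(B)\to H^j\Psi(B')$ is
injective.

Fix $c\in H^j\Psi(B)$. Let $\mathcal S$ be a set of representatives for
the finitely generated $B$-algebras over which $c$ vanishes. It is
closed under finite products, up to isomorphism. It remains to show
that some member of $\mathcal S$ is a cover of $B$. Let $B\to W$ be a
homomorphism to an aic valuation ring. Then $\Psi(W)$ is acyclic by
Propositions \ref{pro:valuation} and \ref{pro:Psi}\ref{psi3}. Since
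$\Psi$ commutes with filtered inductive limits, $B\to W$ factors
through a member of $\mathcal S$.

Suppose that no member of $\mathcal S$ is a cover. For each finite
subset $\lambda\subseteq\mathcal S$, the product of its members is then
not a cover. So there is a homomorphism $B\to W_\lambda$ to an aic
valuation ring that extends to no member of $\lambda$. Choose an
ultrafilter on the set of all $\lambda$ that contains
$\{\lambda:B'\in\lambda\}$ for each $B'\in\mathcal S$. The ultraproduct
$W$ of the $W_\lambda$ is an aic valuation ring. So $B\to W$ extends to
some $B'\in\mathcal S$. Since $B$ is Noetherian, such an extension is a
solution in $W$ of a finite system of polynomial equations over $B$.
This system then has a solution in $W_\lambda$ for all $\lambda$ in
some set belonging to the ultrafilter. One such $\lambda$ contains
$B'$, which contradicts the choice of $W_\lambda$. Hence $c=0$.
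\end{proof}

\section{Comparison to rigid cohomology}\label{sec:compare}

To pass to cyclic homology, we need the Hochschild--Kostant--Rosenberg
theorem in \cite[Theorem 4.1.10]{CCMT}. It says that antisymmetrisation
identifies $\com RJ\alpha\otimes_R\Omega^*_{R/V}$ with the Hochschild
homology of $\com RJ\alpha$ if $R$ is finitely generated, $\ul R$ is
smooth and $\alpha$ is rational. We first extend it to our setting.

\begin{proposition}\label{pro:HP}
Let $R\to A$ be a presentation with kernel $J$. For $j=0,1$, there are
isomorphisms
\[
 \HP_j(\com RJ\alpha)\cong
 \prod_{n\ge0}H^{2n+j}\bigl(\com RJ\alpha\otimes_R\Omega^*_{R/V}\bigr),
\]
which are natural in $(R,J)$ and commute with the maps
$\sigma_{\alpha\beta}$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.1.26]{CCMT}, the $n$th completed tensor power of
$\com RJ\alpha$ is the completion with the same $\alpha$ for the
presentation $R^{\otimes n}\to A^{\otimes n}$. By Proposition
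\ref{pro:germs}, this is $\cO([A^{\otimes n}]_{R^{\otimes n},\alpha})$.
Let $R_0$ run through the finite parts of $R$, with the ideals
$J\cap R_0$, and let $\alpha_0$ run through the rational numbers in
$(0,\alpha]$. Lemma \ref{lem:limits} shows that the Hochschild and de
Rham complexes of $\com RJ\alpha$ are the inductive limits of those for
$(R_0,J\cap R_0,\alpha_0)$.

For the latter algebras, the formula
$a_0\otimes\dots\otimes a_n\mapsto a_0\,da_1\cdots da_n/n!$ defines a
natural map of mixed complexes from the Hochschild complex with $(b,B)$
to the de Rham complex with $(0,d)$, as in \cite[\S4.1]{CCMT}. It is
left inverse to antisymmetrisation, so it is an isomorphism on
Hochschild homology. This remains true in the inductive limit. A map of
nonnegatively graded mixed complexes that is an isomorphism on
Hochschild homology is an isomorphism on periodic cyclic homology
\cite[\S\S2.5 and 5.1]{Loday}. The periodic cyclic homology of the
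target is the product in the statement.
\end{proof}

For an arbitrary $k$-algebra $A$, define
$H^*_\rig(A,K)=\varinjlim H^*_\rig(A_0,K)$, where $A_0$ runs through
the finitely generated subalgebras of $A$. If $A$ is finitely
generated, this is Berthelot's rigid cohomology, and the product in the
following theorem is finite.

\begin{theorem}\label{thm:main}
Let $A$ be any commutative $k$-algebra and let $0<\alpha\le1$.
\begin{enumerate}
\item Write $A=R/J$, where $R$ is a smooth $V$-algebra or a polynomial
 algebra over $V$ on any set. There are natural isomorphisms
 \begin{align*}
  H^j\bigl(\com RJ\alpha\otimes_R\Omega^*_{R/V}\bigr)
    &\cong H^j_\rig(A,K)&&(j\ge0),\\
  \HP_j\bigl(\com RJ\alpha\bigr)
    &\cong\prod_{n\ge0}H^{2n+j}_\rig(A,K)&&(j=0,1).
 \end{align*}
\item For $\alpha\le\beta\le1$ and $m\ge1$, the canonical maps
 \begin{align*}
  \cdR^\alpha(A)&\to\cdR^\beta(A),& \cdR^\rig(A)&\to\cdR^{1/m}(A),\\
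  \cc^\alpha(A)&\to\cc^\beta(A),& \cc^\rig(A)&\to\cc^{1/m}(A)
 \end{align*}
 are quasi-isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X=\Spec k$ and trivial coefficients. The two maps on the left in
(2) are quasi-isomorphisms by Theorem \ref{thm:radius} and Proposition
\ref{pro:HP}. The homotopy limit of a tower of quasi-isomorphisms maps
quasi-isomorphically to each term. This proves (2).

For finitely generated $A$, \cite[Theorem 6.5]{CCMT} identifies the
cohomology of $\cdR^\rig(A)$ naturally with $H^*_\rig(A,K)$. By (2),
the same holds for $\cdR^\alpha(A)$. As $\cdR^\alpha$ commutes with
filtered inductive limits, this extends to all $A$. Proposition
\ref{pro:presentation} replaces $V[A]$ by $R$, and Proposition
\ref{pro:HP} gives the formula for periodic cyclic homology.
\end{proof}

We now allow coefficients and non-affine schemes. Let $Y$ be a smooth
separated $V$-scheme of finite type and let $X\subseteq Y_k$ be a
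closed subscheme, not necessarily reduced. Let
$[X]_\alpha\subseteq\ot X$ be the subset on which the local equations
of $X$ in $Y$ have absolute value at most $\epsilon^\alpha$. Over an
affine open subscheme of $Y$, this is the closed tube considered above.

\begin{theorem}\label{thm:coefficients}
For every overconvergent isocrystal $E$ on $X/K$ and every
$\alpha\in(0,1]$, restriction from $\ot X$ is an isomorphism
\[
 H^*_\rig(X,E)\xrightarrow{\ \cong\ }
 \mathbb H^*\bigl([X]_\alpha,E_Y\otimes\Omega^*_{Y_K^\an}\bigr).
\]
If $Y=\Spec R$ and $X=\Spec R/J$, then $M=E_Y([X]_\alpha)$ is a
finitely generated projective $\com RJ\alpha$-module with integrable
connection, and its de Rham complex $M\otimes_R\Omega^*_{R/V}$ computes
$H^*_\rig(X,E)$.
\end{theorem}

\begin{proof}
First let $Y$ be affine. By Lemma \ref{lem:acyclic} and Proposition
\ref{pro:germs}, the module $M$ is as stated, and the hypercohomology
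of $[X]_\alpha$ is the cohomology of
$\Omega_R([X]_\alpha)=M\otimes_R\Omega^*_{R/V}$. The space $\ot X$ is
the union of the compact subsets $[X]_{1/m}$, and each of them lies in
the interior of the next, relative to $\ot X$. So its hypercohomology
is computed by the homotopy limit of the complexes
$\Omega_R([X]_{1/m})$. By Proposition \ref{pro:presentation} and
Theorem \ref{thm:radius}, all restriction maps between the closed tubes
are quasi-isomorphisms. Together with \ref{E2}, this proves the affine
case.

In general, cover $Y$ by finitely many affine open subschemes. Their
intersections are affine because $Y$ is separated. Their tubes form
finite closed coverings of $\ot X$ and of $[X]_\alpha$. Restriction
gives a map between the Mayer--Vietoris spectral sequences of these
coverings. It is an isomorphism on the first page by the affine case.
\end{proof}

\section{The range of radii}\label{sec:range}

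The smallest admissible radius gives the simplest formula. Let
$A=k[x_1,\dots,x_n]/(\bar f_1,\dots,\bar f_r)$ and choose arbitrary
lifts $f_i\in V[x_1,\dots,x_n]$. By the proof of
\cite[Lemma 6.6]{CCMT}, the completion for $\alpha=1$ is the dagger
algebra
\[
 \bigl(K\otimes_VV[x_1,\dots,x_n,y_1,\dots,y_r]^\dagger\bigr)
 \big/(f_1-\pi y_1,\dots,f_r-\pi y_r),
\]
where $\dagger$ denotes the Monsky--Washnitzer completion. By Theorem
\ref{thm:main}, its de Rham cohomology is $H^*_\rig(A,K)$ and its
periodic cyclic homology is $H^*_\rig(A,K)$ made periodic. The
equations need not define a reduced scheme or a complete intersection.

The interval $(0,1]$ in Theorem \ref{thm:main} is the largest possible.
For $\alpha=0$ we have $\com RJ0=K\otimes_VR^\dagger$ for finitely
generated $R$ \cite[Proposition 3.1.21 and Theorem 3.2.1]{CCMT}. This
does not depend on $J$, and for $R=V[x_1,\dots,x_n]$ its de Rham
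cohomology is that of a point. For $\alpha>1$ the tube is empty because
$\pi\in J$. One might hope to reach smaller radii by imposing
inequalities only on chosen lifts of the equations. The following
example shows that this fails for every $\alpha>1$.

\begin{example}
Let $A=k[x,y]/(xy)$ and lift its equation to $f=xy-\pi$. For $\alpha>0$
consider
\[
 T_\alpha=\{|x|\le1,\ |y|\le1,\ |xy-\pi|\le\epsilon^\alpha\}.
\]
If $\alpha\le1$, this is the tube $[A]_{V[x,y],\alpha}$. The homotopy
$(x,y)\mapsto(\tau x,\tau y)$ contracts it, so $H^1_\rig(A,K)=0$. If
$\alpha>1$, then $|xy|=\epsilon$ on $T_\alpha$. Hence $x$ is invertible
there and $dx/x$ is a closed form. Pull it back to the circle $|x|=1$
along $x\mapsto(x,\pi/x)$. The result has residue $1$ and so is not
exact. Thus the first de Rham cohomology of $T_\alpha$ is nonzero for
all $\alpha>1$.
\end{example}

\end{document}
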